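\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rk}{\operatorname{rk}}

\title{A Short Proof of the Quadratic Lower Bound\\ on the Chvátal Rank in the 0/1 Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Chvátal rank} of a polytope counts the rounds of Gomory--Chvátal cuts
that it takes to arrive at its integral hull. Rothvoß and Sanità (2012) showed
that inside $[0,1]^n$ the rank can be $\Omega(n^2)$, even for the convex hull of
the $0/1$ solutions of a knapsack inequality and one fractional point.

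We give a short, self-contained proof of their theorem. We use a knapsack in which
weights come in groups of four and the largest weight, a power of two, is a
constant fraction of the total. A good solution can then be written down one binary
digit at a time, and the Diophantine approximation problem behind the lower bound
involves only a single denominator.
\end{abstract}

\section{Introduction}

Rounding down the right-hand side of a valid inequality with integer coefficients
does not remove any integer point. Doing this to all such inequalities for a polytope
$P\subseteq\setR^n$ gives its \emph{Gomory--Chvátal closure}
\[
 P' := \Big\{x\in\setR^n \;\Big|\; wx\le \big\lfloor \max_{y\in P} wy\big\rfloor
 \text{ for all } w\in\setZ^n\Big\}.
\]
Put $P^{(0)}:=P$ and $P^{(i+1)}:=(P^{(i)})'$. Each of these sets contains the
integral hull $P_I:=\conv(P\cap\setZ^n)$, and the \emph{Chvátal rank} $\rk(P)$ is
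the first $i$ for which $P^{(i)}=P_I$.

Chvátal~\cite{Chv73} proved that such an $i$ exists. For $P\subseteq[0,1]^n$,
Bockmayr, Eisenbrand, Hartmann and Schulz~\cite{BEHS99} bounded it by
$O(n^3\log n)$, and Eisenbrand and Schulz~\cite{ES03} by $O(n^2\log n)$. The lower
bounds of Chvátal, Cook and Hartmann~\cite{CCH89}, of Eisenbrand and
Schulz~\cite{ES03} and of Pokutta and Stauffer~\cite{PS11} were at most linear in
$n$. Rothvoß and Sanità~\cite{RS17} then found polytopes of rank $\Omega(n^2)$.
A recent preprint of Del Pia~\cite{DP26} announces a matching quadratic upper bound.

The purpose of this paper is a simpler proof of the theorem of Rothvoß and Sanità.
We write $\one$ for the all-ones vector.

\begin{theorem}[\cite{RS17}]\label{thm:main}
For each $n$ one can choose $c\in\setZ^n$ with $0\le c_i\le 2^{n/16}$ for all $i$
so that
\[
 P(c):=\conv\Big(\Big\{x\in\{0,1\}^n \;\Big|\; cx\le\tfrac12\|c\|_1\Big\}
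 \cup\Big\{\tfrac34\one\Big\}\Big)
\]
satisfies $\rk(P(c))=\Omega(n^2)$.
\end{theorem}

The plan of the proof is that of~\cite{RS17}. From there we take the idea of following
the closures along the diagonal of the cube, the link between knapsack optima and
$\|\cdot\|_1$-approximations of $c$, and the use of powers of two together with random
weights. What is new is the choice of $c$, which shortens the two technical steps.
(Comparisons and statement numbers refer to the arXiv version of~\cite{RS17}.)
\begin{itemize}
\item Lemma~5 of~\cite{RS17} sorts the items by profit per weight, locates a threshold,
selects one of three additive bases to repair the greedy solution, and estimates the
loss on the items near the threshold. Our Lemma~\ref{lem:knapsack} replaces all of this
by a parity argument in which no loss occurs.
\item Lemma~8 of~\cite{RS17} must hold for all values of two real parameters, a scaling
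factor and an accuracy. Our Lemma~\ref{lem:random} is a union bound over one integer.
\end{itemize}
Two standard ideas also appear: averaging over interchangeable coordinates, and the
bit-flipping argument known from random linear codes. The proofs below use no result
from the literature.

\section{Outline}

Fix a nonzero $c\in\setZ_{\ge0}^n$ and let $P:=P(c)$. A $0/1$ point is extreme in the
cube, so it lies in $P$ only if it is a knapsack solution. Thus $P_I$ is the convex hull of
the knapsack solutions. Define the \emph{surplus} of $w\in\setZ^n$ as the amount by
which the best solution beats the center of the cube:
\[
 h(w):=\max_{x\in P_I} wx-\tfrac12\, w\one .
\]
The proof has three steps.
\begin{enumerate}
\item[(1)] \emph{Large surplus makes the closure slow.} If $h(w)=\Omega(n)$ whenever the
coordinate sum $w\one$ lies in an interval whose endpoints have ratio $2^{\Omega(n)}$,
then the rank is $\Omega(n^2)$.
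\item[(2)] \emph{Small surplus yields an approximation.} Our weights are
$1,2,4,\dots,D$ and further numbers $a_1,\dots,a_m$, each used four times, with
$m=\Theta(n)$. Let $q$ be the sum of $w$ over the four items of weight $D$. Then the
distances of the numbers $qa_i/D$ from $\setZ$ add up to at most $4h(w)$.
\item[(3)] \emph{Random weights have no such approximation.} For random $a_i$ these
distances add up to $\Omega(n)$ for all integers $q$ between $\sqrt D$ and $D/2$.
\end{enumerate}

\section{From large surplus to large rank}

We begin with a variant of Lemma~3 in~\cite{RS17}. Since $h(tw)=t\,h(w)$ for positive
integers $t$, it needs no hypothesis on vectors with a small coordinate sum.

\begin{lemma}\label{lem:rank}
Let $\gamma\ge2$ and $4\gamma\le L\le U$. Suppose that $\frac12\one\in P_I$ and that
$h(w)\ge2\gamma$ for all $w\in\setZ^n$ with $L\le w\one\le 2U$. Then
$\rk(P)\ge\frac\gamma2\ln\frac UL$.
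\end{lemma}

\begin{proof}
Write $x(\varepsilon):=(\frac12+\varepsilon)\one$. We claim that for
$\gamma/U\le\varepsilon\le\gamma/L$ and $\varepsilon':=(1-\frac1\gamma)\varepsilon$,
\begin{equation}\label{eq:step}
 x(\varepsilon)\in P^{(i)}\quad\Longrightarrow\quad x(\varepsilon')\in P^{(i+1)}.
\end{equation}
Put $S:=\gamma/\varepsilon\in[L,U]$, so that $\varepsilon-\varepsilon'=1/S$. Take any
$w\in\setZ^n$, and let $s:=w\one$ and $\beta:=\max\{wx\mid x\in P^{(i)}\}$. We must show
$wx(\varepsilon')\le\lfloor\beta\rfloor$.

If $s\ge S$, then $wx(\varepsilon')=wx(\varepsilon)-s/S\le\beta-1$ and we are done.
If $s<S$, it is enough to show $h(w)\ge\varepsilon's$. Indeed, this says that
$wx(\varepsilon')$ is at most $\max_{x\in P_I}wx$, which is an integer not exceeding $\beta$.
For $s\le0$ the inequality holds because $\frac12\one\in P_I$ gives $h(w)\ge0$.
For $0<s<S$, choose a positive integer $t$ with $S\le ts\le2S$. The hypothesis applies
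to $tw$ and gives
\[
 t\,h(w)=h(tw)\ge2\gamma=2S\varepsilon\ge t\,\varepsilon's .
\]
This proves~\eqref{eq:step}.

Now let $\varepsilon_i:=(1-\frac1\gamma)^i\,\gamma/L$, and let $r$ be the first index
with $\varepsilon_r<\gamma/U$. Since $\varepsilon_0\le\frac14$, we have
$x(\varepsilon_0)\in P$, and so $x(\varepsilon_r)\in P^{(r)}$ by~\eqref{eq:step}.
This point violates $cx\le\frac12\|c\|_1$, hence $\rk(P)>r$. Finally, $\gamma\ge2$ gives
$e^{-2r/\gamma}\le(1-\frac1\gamma)^r<L/U$, that is, $r>\frac\gamma2\ln\frac UL$.
\end{proof}

\section{Filling the knapsack digit by digit}\label{sec:knapsack}

From now on let $n\ge2560$, and set
\[
 m:=\lfloor n/5\rfloor,\qquad k:=\lfloor m/16\rfloor,\qquad B:=2^k,\qquad D:=B^2,
 \qquad N:=2k+m+1 .
\]
These numbers satisfy
\begin{equation}\label{eq:parameters}
 m\ge512,\qquad 16k\le m\le B,\qquad 4N\le n .
\end{equation}
Let $a\in\{0,\dots,B-1\}^m$, to be chosen in the next section, and define
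\[
 d=(d_0,\dots,d_N):=(1,\,2,\,4,\,\dots,\,2^{2k},\;a_1,\dots,a_m,\;0).
\]
Thus $d_{2k}=D$. Moreover $\|a\|_1\le mB\le D$, and so $D\le\|d\|_1\le3D$.

Split $\{1,\dots,n\}$ into blocks $I_0,\dots,I_{N-1}$ of four items each and a
possibly empty block $I_N$ of leftover items. Our normal vector is given by
\[
 c_i:=d_j\qquad\text{for } i\in I_j .
\]
Its largest entry is $D\le2^{n/40}$, and the knapsack has capacity
$\frac12\|c\|_1=2\|d\|_1$. Two items from each of $I_0,\dots,I_{N-1}$ fill it exactly,
and so do the remaining items. The midpoint of these two solutions is $\frac12\one$,
which therefore lies in $P_I$.

To beat this point we take $2+z_j$ items from block $I_j$, where $dz=0$ keeps the
knapsack exactly full. The powers of two allow us to prescribe the signs of all
$z_j$ but one.

\begin{lemma}\label{lem:knapsack}
Let $w\in\setZ^n$ have block sums $u_j:=\sum_{i\in I_j}w_i$, and let $q:=u_{2k}$. Then
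\[
 h(w)\ge\frac14\,\Big\|u-\frac qD\,d\Big\|_1 .
\]
\end{lemma}

\begin{proof}
Let $e:=u-\frac qD d$, so that $e_{2k}=0$. Choose signs $\sigma_j\in\{-1,1\}$ with
$\sigma_je_j=|e_j|$.

Set $z_j:=\sigma_j$ for $j>2k$. Then, for $j=0,1,\dots,2k-1$ in turn, choose
$z_j\in\{\sigma_j,2\sigma_j\}$ so that
\[
 \sum_{i>2k}d_iz_i+\sum_{i=0}^{j}2^iz_i\equiv0\pmod{2^{j+1}} .
\]
This is possible because the sum without the term $2^jz_j$ is already a multiple of
$2^j$, and the two candidates for $z_j$ differ in parity. The final sum $T$ is a multiple
of $D$ with $|T|\le\|a\|_1+2(D-1)<3D$. Setting $z_{2k}:=-T/D$ gives a vector
$z\in\{-2,\dots,2\}^{N+1}$ with $dz=0$. As $e_jz_j\ge|e_j|$ for every $j$, we have
\[
 uz=ez\ge\|e\|_1 .
\]

From each block $I_j$ with $j<N$, take the $2+z_j$ items with the largest values $w_i$.
Take all of $I_N$ if $u_N\ge0$, and none of it otherwise. The resulting
$x\in\{0,1\}^n$ has $cx=2\|d\|_1+dz=\frac12\|c\|_1$, so it is a knapsack solution.
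Every block $I_j$, including $I_N$, contributes at least $\frac{2+z_j}{4}u_j$ to $wx$.
Hence $wx\ge\frac12 w\one+\frac14uz\ge\frac12 w\one+\frac14\|e\|_1$.
\end{proof}

\section{Random weights}

Let $\langle t\rangle$ denote the distance from $t\in\setR$ to the nearest integer.
The next lemma is a variant of the familiar fact that $O(\log D)$ random residues
modulo $D$ are well spread at every nonzero frequency (cf.~\cite{AR94}).

\begin{lemma}\label{lem:random}
There is a vector $a\in\{0,\dots,B-1\}^m$ such that
\[
 \sum_{i=1}^m\Big\langle\frac{qa_i}{D}\Big\rangle\ge\frac m{32}
 \qquad\text{for all integers $q$ with } B\le q\le\frac D2 .
\]
\end{lemma}

\begin{proof}
Draw the $a_i$ independently and uniformly, that is, as random $k$-bit numbers.
Fix $q$ and let $\theta:=q/D\in[2^{-k},\frac12]$. There is a $j\in\{0,\dots,k-1\}$ with
$\frac14\le2^j\theta\le\frac12$. Flipping the bit of value $2^j$ in $a_i$ changes
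$\theta a_i$ by $\pm2^j\theta$, so $\langle\theta a_i\rangle\ge\frac18$ holds before or
after the flip. Therefore $\Pr[\langle\theta a_i\rangle\ge\frac18]\ge\frac12$.

Let $X$ count the indices $i$ with $\langle\theta a_i\rangle\ge\frac18$. By independence
$\mathbb E[2^{-X}]\le(\frac34)^m$. Markov's inequality and $m\ge16k$ give
\[
 \Pr\Big[X\le\frac m4\Big]\le2^{m/4}\Big(\frac34\Big)^m=\Big(\frac{81}{128}\Big)^{m/4}
 \le\Big(\frac23\Big)^{4k}<4^{-k}=\frac1D .
\]
There are fewer than $D$ values of $q$, so some $a$ has $X>m/4$ for all of them.
For this $a$, each of the sums in the lemma is at least $\frac m4\cdot\frac18$.
\end{proof}

\section{The quadratic bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge2560$. (For smaller $n$, the vector $c=(1,0,\dots,0)$ gives rank at least one.)
Take $a$ from Lemma~\ref{lem:random} and build $c$ as in Section~\ref{sec:knapsack}.
We claim that
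\begin{equation}\label{eq:surplus}
 h(w)\ge\frac m{128}\qquad\text{for all $w\in\setZ^n$ with } 4B\le w\one\le\frac D4 .
\end{equation}
Suppose that some $w$ violates this. With $u$ and $q$ as in Lemma~\ref{lem:knapsack},
\[
 \Big\|u-\frac qD\,d\Big\|_1<\frac m{32}\le B .
\]
The coordinates of $u$ add up to $w\one$, so $\frac qD\|d\|_1$ is within $B$ of $w\one$
and lies in $[3B,\frac D2]$. Since $D\le\|d\|_1\le3D$, we get $B\le q\le\frac D2$.
But $q$ and all $u_j$ are integers, so Lemma~\ref{lem:random} yields
\[
 \Big\|u-\frac qD\,d\Big\|_1\ge\sum_{i=1}^m\Big\langle\frac{qa_i}{D}\Big\rangle
 \ge\frac m{32},
\]
a contradiction. This proves~\eqref{eq:surplus}.

By~\eqref{eq:parameters} and~\eqref{eq:surplus}, Lemma~\ref{lem:rank} applies with
$\gamma=m/256$, $L=4B$ and $U=D/8$. Here $U/L=2^{k-5}$, and thus
\[
 \rk(P(c))\ge\frac{\ln2}{512}\,m\,(k-5)=\Omega(n^2). \qedhere
\]
\end{proof}

We end with a remark on smaller weights. The argument works for every $k$ that
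satisfies~\eqref{eq:parameters}, that is, for every integer $k$ with
$\log_2m\le k\le m/16$. It then gives $\|c\|_\infty=4^k$ and $\rk(P(c))=\Omega(nk)$.
In particular, weights of size at most $n^2$ already force rank $\Omega(n\log n)$.

\end{document}
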